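# Monochromatic corners in non-amenable groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the multidimensional van der Waerden theorem over a non-commutative group $G$. The problem goes back to Bergelson and Hindman, who treated dimension two. In higher dimensions it has been solved for amenable groups.

We prove the following:

- for every group $G$ and every finite colouring of $G^3$, finitely many two-sided translates of the set of differences of monochromatic corners cover $G$; in particular, nontrivial monochromatic corners exist whenever $G$ is infinite;
- one-sided translates suffice for amenable groups, but not for the free group, so the syndetic form of the theorem holds for all groups exactly in dimensions at most two;
- in dimension six, a finite colouring over a free group can force every such difference to be an $N$-th power.

The first result uses an Ellis group in place of the invariant measure on which the earlier proofs depend. The other two come from explicit colourings.

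## 1. Introduction

### 1.1. Corners in groups

Let $G$ be a group. A *corner* in $G^k$ with *difference* $g$ is a sequence of $k+1$ points
$$(x_1,x_2,\ldots,x_k),\quad (gx_1,x_2,\ldots,x_k),\quad (gx_1,gx_2,\ldots,x_k),\quad\ldots,\quad (gx_1,gx_2,\ldots,gx_k).$$
Given a finite colouring $c$ of $G^k$, write $D(c)$ for the set of differences of monochromatic corners.

For $G=\mathbf Z$, the assertion that $D(c)\neq\{0\}$ for all $k$ and $c$ is equivalent to Gallai's multidimensional van der Waerden theorem. In dynamical terms it is multiple recurrence for commuting homeomorphisms. For general $G$, corners describe multiple recurrence for $k$ commuting actions of $G$ on a compact space (see Remark 2.3).

If the orders of elements of $G$ are unbounded or infinite, Gallai's theorem in a cyclic subgroup already gives a nontrivial element of $D(c)$. There are therefore two questions.

1. Is $D(c)$ always *syndetic*, as it is for $\mathbf Z$? That is, do finitely many of its left translates cover $G$?
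2. Is $D(c)\ne\{1\}$ for every infinite group, including groups of bounded exponent?

### 1.2. History of the problem

For abelian groups, both answers are positive by the work of Furstenberg and Weiss [FW78]. Bergelson and Hindman [BH92] began the study of the non-commutative problem and treated $k=2$.

Later progress came from ergodic theory. Bergelson, McCutcheon and Zhang [BMZ97] proved a Roth theorem for countable amenable groups and deduced the case $k=3$ for those groups. Austin [Aus16] proved the corresponding Szemerédi theorem, which gives every $k$, again for amenable groups.

Bergelson and McCutcheon [BM07] removed amenability from the ergodic Roth theorem. This does not remove it from the colouring theorem, because the flow generated by a colouring of a non-amenable group need not carry an invariant measure. As far as we know, both questions have remained open for general groups in every dimension $k\geq3$.

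### 1.3. Results

We answer the first question in all dimensions, and the second in dimension three.

**Main Theorem A.** *For every $r$ there is an $n$ with the following property. For every group $G$ and every $r$-colouring $c$ of $G^3$, there is a set $K\subseteq G$ of size at most $n$ such that $K\cdot D(c)\cdot K=G$. In particular, $D(c)$ is infinite if $G$ is.*

(See Theorem 4.3 and Corollary 4.4.)

The method has a parallel in Rzepecki's thesis [Rz18], which builds on [KPR18]. There, an equivalence relation with little structure of its own is studied through the enveloping semigroup of an ambit. The semigroup is compressed onto its Ellis group by $f\mapsto ufu$, and minimal ideals and idempotents are transported along epimorphisms. Here we lift an idempotent along the two projections $G^2\to G$. This produces a minimal flow of corners, which does the work of the ergodic Roth theorem in [BMZ97]. Only the algebraic structure of the Ellis group is needed, and the $\tau$-topology plays no role.

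Let $F$ be the free group of rank two. The next theorem shows that translations on both sides are necessary in Main Theorem A, and that amenability cannot be dropped from the colouring theorem of [BMZ97].

**Main Theorem B.** *There is a $9$-colouring $c$ of $F^3$ such that $D(c)$ is not syndetic. Consequently, $D(c)$ is syndetic for all groups $G$ and all finite colourings $c$ of $G^k$ if and only if $k\leq2$.*

(See Theorem 5.3, Corollary 5.4 and Example 3.3.)

In higher dimensions the two-sided statement fails too, and only powers remain.

**Main Theorem C.** *For every $N\geq2$ there is a finite colouring $c$ of $F^6$ such that every element of $D(c)$ is an $N$-th power. In particular, $K\cdot D(c)\cdot K\neq F$ for every finite $K$.*

(This is Theorem 6.4 and Corollary 6.5.)

We do not decide the two-sided statement for $k=4,5$, nor the second question for $k\geq4$ in groups of bounded exponent.

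### 1.4. Structure of the paper

Section 2 fixes the terminology and lists the facts we use. Section 3 contains a colour-focusing lemma and, as a first example, the case $k=2$. Sections 4, 5 and 6 prove Main Theorems A, B and C respectively. The last two of these are combinatorial and do not depend on Sections 3 and 4.

## 2. Preliminaries

All groups are discrete, and they need not be countable.

### Large sets

**Definition 2.1.** A set $D\subseteq G$ is *syndetic* if $KD=G$ for some finite $K$. It is *bisyndetic* if $KDK=G$ for some finite $K$.

A set $\Theta\subseteq G$ is *thick* if for every finite $K$ there is a $w$ with $Kw\subseteq\Theta$. It is *bithick* if for every finite $K$ there is a $w$ with $KwK\subseteq\Theta$. ◊

**Remark 2.2.** Taking complements shows that a set is [bi]syndetic if and only if it meets every [bi]thick set. If $\Theta$ is [bi]thick and $H$ is finite, then $\{g\mid Hg\subseteq\Theta\}$ is [bi]thick: given $K$, apply the definition to $K\cup HK$. ◊

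### Topological dynamics

A *$\Gamma$-flow* is a nonempty compact Hausdorff space on which the group $\Gamma$ acts by homeomorphisms.

For $g\in G$ and $0\leq j\leq k$, let $g^{[j]}\in G^k$ have its first $j$ coordinates equal to $g$ and the others equal to $1$. Each map $g\mapsto g^{[j]}$ is a homomorphism. In a $G^k$-flow, the *corner* with *base* $x$ and *difference* $g$ is $(g^{[j]}x)_{0\leq j\leq k}$. For an open cover $\mathcal U$, let $D(\mathcal U)$ be the set of differences of corners contained in a single member of $\mathcal U$.

**Remark 2.3.** Every $D(c)$ has the form $D(\mathcal U)$. Let $G^k$ act on the space of $r$-colourings by $(\gamma\omega)(x)=\omega(x\gamma)$. Cover the orbit closure of $c$ by the sets $\{\omega\mid\omega(1)=i\}$. For fixed $g$, the bases of corners contained in one of these sets form an open set. If it is nonempty, it contains a point $xc$. Since $(g^{[j]}xc)(1)=c(g^{[j]}x)$, we get $D(\mathcal U)=D(c)$. ◊

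We identify the enveloping semigroup of the universal $\Gamma$-ambit with the space $\beta\Gamma$ of ultrafilters on $\Gamma$.

**Fact 2.4.**

1. *The semigroup $\beta\Gamma$ acts on every $\Gamma$-flow by $px=\lim_{\gamma\to p}\gamma x$.*
2. *A group homomorphism $\varphi\colon\Gamma\to\Delta$ extends to a continuous homomorphism $\beta\Gamma\to\beta\Delta$. If a $\Delta$-flow is viewed as a $\Gamma$-flow through $\varphi$, then $p$ acts on it as $\varphi(p)$.*
3. *Every left ideal of $\beta\Gamma$ contains a minimal left ideal, and every minimal left ideal $\mathcal M$ contains an idempotent. For any idempotent $u\in\mathcal M$, the set $u\mathcal M=u(\beta\Gamma)u$ is a group with identity $u$, called the Ellis group.*
4. *If $p$ belongs to a minimal left ideal, then every point $px$ lies in a minimal subflow.*
5. *If $y$ lies in a minimal subflow and an open set $O$ meets its orbit, then $\{\gamma\mid\gamma y\in O\}$ is syndetic.*

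*Proof.* These are standard; see [HS12], and [Rz18, Appendix A] for (3). ∎

### Free groups

The free group $F=\langle a,b\rangle$ acts on its Cayley tree by left multiplication. We write $d$ for the distance in this tree. The segment $[x,y]$ is labelled by the reduced word $x^{-1}y$. The *median* of three vertices is the unique vertex lying on all three segments between them.

**Fact 2.5.** *Every $g\neq1$ translates a unique line $A$, its axis, by some $\ell>0$. For every vertex $x$ and $n\geq1$ we have $d(x,g^nx)=n\ell+2d(x,A)$. In particular, if $x\in[g^{-1}x,gx]$, then $x\in A$.*

*Proof.* See [Ser80, I.6.4]. ∎

**Fact 2.6.** *A word of length at least $p+q$ which has periods $p$ and $q$ also has period $\gcd(p,q)$.*

*Proof.* See [FiW65]. ∎

### Former state of the art

The following is the strongest earlier result that we know for $k\geq3$. We do not use it.

**Fact 2.7.** *If $G$ is a countable amenable group, then $D(c)$ is syndetic for every finite colouring $c$ of $G^k$.*

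*Proof.* For $k=3$, see [BMZ97, Corollary 7.2]. In general it follows from [Aus16, Theorem B] and the correspondence principle. The syndetic form of that theorem is stated in [JP22]. ∎

## 3. Adding one action

The lemma below is the usual colour-focusing argument, in the topological form found in [FW78] and [BPT89]. Versions of it underlie [BH92] and [BMZ97]. We include the proof because we need it for bisyndetic sets.

**Definition 3.1.** A nonempty subset $Q$ of a $G^k$-flow is *[bi]recurrent* if, for every open $V$ meeting $Q$, the differences of the corners contained in $V$ and based in $Q$ form a [bi]syndetic set. ◊

**Lemma 3.2.** *Let $X$ be a $G^{k+1}$-flow. Suppose that $Q\subseteq X$ is invariant under the first factor and [bi]recurrent for the action of the last $k$ factors. Then $D(\mathcal U)$ is [bi]syndetic for every open cover $\mathcal U$ of $X$.*

*Proof.* We may assume that $\mathcal U$ is finite. Let $\Theta$ be [bi]thick. We construct open sets $V_0,V_1,\ldots$ and elements $g_1,g_2,\ldots$ such that:

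- each $V_n$ meets $Q$ and is contained in a member of $\mathcal U$;
- $g_n^{[j]}V_n\subseteq V_{n-1}$ for $1\leq j\leq k+1$;
- $g_mg_{m+1}\cdots g_n\in\Theta$ for $1\leq m\leq n$.

Let $V_0$ be any member of $\mathcal U$ meeting $Q$. Suppose we have reached $V_{n-1}$. By Remark 2.2, the elements $g_n$ satisfying the third condition form a [bi]thick set. Hence one of them is the difference of a corner for the last $k$ factors, contained in $V_{n-1}$ and based at some $y\in Q$.

Put $y'=(g_n^{[1]})^{-1}y\in Q$. The points of this corner are exactly $g_n^{[j]}y'$ for $1\leq j\leq k+1$. A sufficiently small neighbourhood of $y'$ therefore serves as $V_n$.

There are $m<n$ and $U\in\mathcal U$ with $V_m\cup V_n\subseteq U$. Put $g=g_{m+1}\cdots g_n\in\Theta$ and take $x\in V_n$. For every $j\geq1$,
$$g^{[j]}x=g_{m+1}^{[j]}\cdots g_n^{[j]}x\in V_m.$$
Thus $g\in D(\mathcal U)\cap\Theta$, and Remark 2.2 finishes the proof. ∎

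**Example 3.3.** In a $G^2$-flow, let $Q$ be the union of all minimal subflows for the second factor. It is invariant under the first factor, and it is recurrent by Fact 2.4(5). So $D(c)$ is syndetic for every group $G$ and every finite colouring $c$ of $G^2$. The case $k=1$ follows by adding a dummy coordinate. ◊

For abelian groups, one iterates Lemma 3.2 by translating the corners it produces into an arbitrary open subset of a minimal flow. In general a translate of a corner is not a corner, so the induction stops here. We need another source of recurrence for two actions.

## 4. Ellis groups and three actions

Let $\delta\colon G\to G^2$ be the diagonal map, and let $\pi_1,\pi_2\colon G^2\to G$ be the projections. We use the same letters for their extensions to ultrafilters, so $\pi_i\delta$ is the identity on $\beta G$. Fix a minimal left ideal $\mathcal M$ of $\beta G$ and an idempotent $u\in\mathcal M$.

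We first lift $u$ along both projections at once. A similar comparison of idempotents appears in algebraic proofs of the Hales–Jewett theorem [FK89, Bla93].

**Lemma 4.1.** *There is an idempotent $v$ in a minimal left ideal of $\beta(G^2)$ such that $\delta(u)v=v$ and $\pi_1(v)=\pi_2(v)=u$.*

*Proof.* Choose a minimal left ideal $\mathcal N\subseteq\beta(G^2)\delta(u)$ and an idempotent $e\in\mathcal N$. Since $\delta(u)$ is idempotent, $e\delta(u)=e$. Put $v=\delta(u)e\in\mathcal N$. Then
$$v^2=\delta(u)e\delta(u)e=v,\qquad \delta(u)v=v=v\delta(u).$$
Applying $\pi_i$, we see that $\pi_i(v)=u\pi_i(v)u$ is an idempotent in the Ellis group $u\mathcal M$. It is therefore the identity $u$. ∎

**Proposition 4.2.** *For every $G^2$-flow $X$, the set*
$$Q=\{(h,h)z\mid h\in G,\ z\in X,\ vz=z\}$$
*is birecurrent. It is invariant under every homeomorphism of $X$ commuting with $G^2$.*

*Proof.* The set $Q$ is nonempty because $v$ is idempotent. A homeomorphism commuting with $G^2$ also commutes with $v$, which gives the invariance.

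Make $X^3$ into a $G^2$-flow by
$$(s,t)*(z_0,z_1,z_2)=\big((t,t)z_0,\ (s,t)z_1,\ (s,s)z_2\big).$$
The triple $(s,t)*(z,z,z)$ is the corner with base $(t,t)z$ and difference $st^{-1}$.

Let $V$ be an open set containing $(h,h)z$, where $vz=z$. Then $\delta(u)z=\delta(u)vz=z$. By Fact 2.4(2) and Lemma 4.1,
$$v*(z,z,z)=\big(\delta\pi_2(v)z,\ vz,\ \delta\pi_1(v)z\big)=(z,z,z).$$
So $(z,z,z)$ lies in a minimal subflow of $X^3$. Its orbit meets $V^3$, because $(h,h)*(z,z,z)\in V^3$. By Fact 2.4(5), the set
$$S=\{(s,t)\mid(s,t)*(z,z,z)\in V^3\}$$
satisfies $(K\times K)S=G^2$ for some finite $K\subseteq G$.

Given $w\in G$, write $(w,1)=(k_1s,k_2t)$ with $k_1,k_2\in K$ and $(s,t)\in S$. Then $w=k_1(st^{-1})k_2^{-1}$. Here $st^{-1}$ is the difference of a corner contained in $V$ and based at $(t,t)z\in Q$. Such differences therefore form a bisyndetic set. ∎

**Theorem 4.3.** *For every group $G$, every $G^3$-flow and every open cover $\mathcal U$ of it, $D(\mathcal U)$ is bisyndetic.*

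*Proof.* Apply Proposition 4.2 to the last two factors. The resulting set $Q$ is invariant under the first factor, so Lemma 3.2 applies. ∎

**Corollary 4.4.** *Main Theorem A holds.*

*Proof.* By Remark 2.3 and Theorem 4.3, $D(c)$ is always bisyndetic. It remains to bound $|K|$.

Suppose that for each $n$ there is an $r$-colouring $c_n$ of some $G_n^3$ for which no set of size at most $n$ works. Let $(G,c)$ be a nonprincipal ultraproduct of the structures $(G_n,c_n)$. Then $c$ is an $r$-colouring of $G^3$, so $KD(c)K=G$ for some finite $K$. The existence of such a set with at most $|K|$ elements is a first-order statement. By Łoś's theorem it holds in infinitely many $(G_n,c_n)$, a contradiction. ∎

## 5. Failure of syndeticity in dimension three

Let $B_n\subseteq F$ be the set of words of length at most $n$. Let $\varepsilon\colon F\to\mathbf Z$ be the exponent sum of $a$. For $n\geq1$, put
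$$L_n=10^n,\qquad \Theta_n=B_n\,a^{L_n}ba^n,\qquad \Theta=\bigcup_{n\geq1}\Theta_n.$$
The set $\Theta$ is thick, and
$$L_n\leq\varepsilon(g)\leq L_n+2n\leq\tfrac65L_n\qquad\text{for }g\in\Theta_n.\tag{$*$}$$

Say that a real number $\theta$ *detects* $g$ if $\theta\varepsilon(g)\in[\frac13,\frac23]+\mathbf Z$. We will attach two numbers to each word in such a way that, for every $g\in\Theta$ and every $y$, a number attached to $y$ or to $gy$ detects $g$.

Call $y\in F$ *$n$-cancelling* if its reduced word begins with $a^{-n}b^{-1}$. A word is $n$-cancelling for at most one $n$.

**Lemma 5.1.** *For every $z\in F$ and $n\geq1$, there is at most one $g\in\Theta_n$ such that $g^{-1}z$ is not $n$-cancelling.*

*Proof.* Suppose $g=fa^{L_n}ba^n$ with $f\in B_n$, and $y=g^{-1}z$ is not $n$-cancelling. Then the reduced word $a^ny$ does not begin with $b^{-1}$. Hence $f^{-1}z=a^{L_n}b(a^ny)$ begins with $a^{L_n}b$.

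Suppose the same holds for $f'\in B_n$. Then $t=(f')^{-1}f$ has length at most $2n<L_n$, and it takes one word beginning with $a^{L_n}b$ to another. Write $t=t'a^i$, where $t'$ is empty or ends in $b^{\pm1}$. The second word begins with $t'a^{L_n+i}b$. Since its first $L_n$ letters are all $a$, the word $t'$ is empty. It follows that $i=0$, so $f=f'$. ∎

The next proof uses the classical nested-interval argument for lacunary sequences. For its use in colouring problems, see [Kat01].

**Lemma 5.2.** *There are functions $\alpha,\beta\colon F\to\mathbf R$ such that, for all $g\in\Theta$ and $y\in F$, at least one of $\alpha(y)$ and $\beta(gy)$ detects $g$.*

*Proof.* If $y$ is $n$-cancelling, put $\alpha(y)=1/(2L_n)$. By $(*)$, this number detects every element of $\Theta_n$. For all other $y$, put $\alpha(y)=0$.

Fix $z$. List the elements allowed by Lemma 5.1 as $g_1,g_2,\ldots$, in increasing order of $n$. The list may be finite or empty. Put $e_i=\varepsilon(g_i)$. By $(*)$, we have $e_{i+1}\geq4e_i$.

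The numbers detecting $g_i$ form a union of closed intervals of length $1/(3e_i)$, repeating with period $1/e_i$. Since $1/(3e_i)\geq4/(3e_{i+1})$, each interval for $g_i$ contains one for $g_{i+1}$. Thus some number detects all the $g_i$. Let $\beta(z)$ be such a number.

Now let $g\in\Theta_n$. If $y$ is $n$-cancelling, then $\alpha(y)$ detects $g$. Otherwise $g$ is on the list for $z=gy$, so $\beta(gy)$ detects it. ∎

**Theorem 5.3.** *There is a $9$-colouring $c$ of $F^3$ with $D(c)\cap\Theta=\emptyset$.*

*Proof.* For real $t$, put $\kappa(t)=\lfloor3t\rfloor\bmod3$. If $t-t'\in[\frac13,\frac23]+\mathbf Z$, then $\kappa(t)\neq\kappa(t')$. Define
$$c(x_1,x_2,x_3)=\Big(\kappa\big(\alpha(x_2)\varepsilon(x_1)\big),\ \kappa\big(\beta(x_2)\varepsilon(x_3)\big)\Big).$$

Let $g\in\Theta$. If $\alpha(x_2)$ detects $g$, then $(x_1,x_2,x_3)$ and $(gx_1,x_2,x_3)$ have different colours. If $\beta(gx_2)$ detects $g$, then $(gx_1,gx_2,x_3)$ and $(gx_1,gx_2,gx_3)$ have different colours. By Lemma 5.2, one of these cases occurs. ∎

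For abelian groups, $D(c)$ even meets every *IP set* [FW78]. This is a set consisting of all the products $g_{i_1}\cdots g_{i_m}$, with $i_1<\dots<i_m$, of terms of some infinite sequence. That stronger property fails for a wider class of groups.

**Corollary 5.4.** *Let $k\geq3$.*

1. *If $G$ maps onto $F$, then $D(c)$ is not syndetic for some $9$-colouring $c$ of $G^k$.*
2. *If $G$ contains $F$, then $D(c)$ is disjoint from an IP set for some $9$-colouring $c$ of $G^k$.*

*Proof.* A colouring may ignore all but the first three coordinates, so assume $k=3$. For (1), pull back the colouring of Theorem 5.3. The preimage of $\Theta$ is thick.

For (2), choose representatives $t$ of the cosets $Ft$, and define $\rho\colon G\to F$ by $\rho(ft)=f$. Then $\rho(gx)=g\rho(x)$ for $g\in F$. Pulling back along $\rho$ gives a colouring $c$ with $D(c)\cap\Theta=\emptyset$. Finally, $\Theta$ contains an IP set: by thickness, we can choose each $g_n\in\Theta$ so that $fg_n\in\Theta$ for every increasing product $f$ of earlier terms. ∎

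**Remark 5.5.** Reversing the order of the coordinates of a colouring replaces $D(c)$ by $D(c)^{-1}$. Combining the colouring of Theorem 5.3 with its reverse therefore gives an $81$-colouring whose difference set misses $\Theta\cup\Theta^{-1}$. This set is syndetic on neither side, although it is bisyndetic by Theorem 4.3. By Remark 2.3, the same phenomenon occurs for three commuting actions of $F$ on a compact metric space. ◊

## 6. Dimension six

We will colour $7$-tuples of vertices of the Cayley tree of $F$, invariantly under the diagonal action. Setting the last coordinate equal to $1$ then gives a colouring of $F^6$.

### The colouring

Given five vertices, counted with multiplicity, there is a unique vertex $o$ such that each component of the complement of $o$ contains at most two of them. We call it their *centre*. A vertex minimising the sum of the distances to the five has this property. If two vertices had it, then the component at each one containing the other would together cover the tree, while containing at most four of the five.

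Let $q\in F^7$, and let $I\subseteq\{1,\ldots,7\}$ have five elements. Write $o_I(q)$ for the centre of $(q_i)_{i\in I}$. Partition $I$ according to the components of the complement of $o_I(q)$, giving each $i$ with $q_i=o_I(q)$ a class of its own. Call this partition $P_I(q)$. Its classes have at most two elements, and
$$o_I(q)\text{ is the median of any three }q_i\text{ whose indices lie in distinct classes of }P_I(q).\tag{$\dagger$}$$

A *border* of a word is a nonempty word which is both a prefix and a suffix of it. The whole word is allowed.

**Definition 6.1.** Fix $N\geq2$. The *colour* of $q\in F^7$ consists of the following data, for all five-element sets $I,I',J,J'$:

1. the partition $P_I(q)$;
2. whether $d(o_I(q),o_{I'}(q))\leq d(o_J(q),o_{J'}(q))$;
3. the number of borders of the reduced word $o_I(q)^{-1}o_{I'}(q)$, modulo $N$.

There are finitely many colours, and $q$ and $gq$ always have the same colour. For $x\in F^6$, let $c(x)$ be the colour of $(x,1)$. ◊

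### Lemmas

Suppose that the corner in $F^6$ with base $x$ and difference $g\neq1$ is monochromatic. Put $q^j=(g^{[j]}x,1)$ for $0\leq j\leq6$, and extend this to all integers $j$ by $q^{j+7}=gq^j$. All the $q^j$ have the same colour.

We regard $j$ as time. Each step multiplies exactly one coordinate by $g$, and the coordinates take turns cyclically. We write $P_I$ for the common value of $P_I(q^j)$.

**Lemma 6.2.** *For each $I$, the partition $P_I$ consists of two pairs and a singleton $\{\sigma(I)\}$. The centre $o_I$ is multiplied by $g$ when coordinate $\sigma(I)$ moves, and is fixed at all other steps. It always lies on the axis of $g$.*

*Proof.* Consider a step at which coordinate $i$ moves. If $I\setminus\{i\}$ meets three classes of $P_I$, then $o_I$ does not move, by $(\dagger)$. This condition can fail only if the classes have sizes $2,2,1$ and $\{i\}$ is the singleton. Since $o_I(q^{j+7})=go_I(q^j)\neq o_I(q^j)$, the first two assertions follow.

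Suppose that $\sigma(I)$ moves between times $j$ and $j+1$, and put $o=o_I(q^j)$. Let $A$ and $B$ be the two pairs in $P_I$. Choose one coordinate from each, and let $y_A,y_B$ be their values, which are the same at both times. Then $o$ and $go$ are distinct interior points of $[y_A,y_B]$. Interchanging $A$ and $B$ if necessary, we may assume that they occur in the order $y_A,o,go,y_B$.

Thus at time $j$, the vertex $go$ lies in the component at $o$ corresponding to $B$. At time $j+1$, the vertex $o$ lies in the component at $go$ corresponding to $A$. Applying $g^{-1}$, we see that at time $j-6$, the vertex $g^{-1}o$ lies in the component at $o$ corresponding to $A$.

From time $j-6$ to time $j$ the centre stays at $o$. The component corresponding to $A$ stays the same too, because at every step at least one of its two coordinates is fixed. Hence $g^{-1}o$ and $go$ lie in different components at $o$. By Fact 2.5, $o$ is on the axis. ∎

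Let $\ell$ be the translation length of $g$, and orient the axis in the direction of translation.

**Lemma 6.3.** *Among the $o_I$ there are three centres $o_1,o_2,o_3$ which move at different steps and satisfy $o_1<o_2<o_3$ at all times. Immediately after $o_3$ moves, $d(o_1,o_3)>2\ell$.*

*Proof.* We have $\sigma(I)\in I$, and any two indices are omitted by some $I$. So $\sigma$ takes at least three values. Choose three centres with distinct values of $\sigma$.

By Definition 6.1(2), two of them coincide either at all times or never. They move at different steps, so they never coincide. By the same part of the colour, the pair at the greatest distance is always the same, and hence so is the middle point. Each step fixes two of the three points, so their order along the axis is constant.

When $o_2$ moves, the number $d(o_1,o_2)-d(o_2,o_3)$ increases by $2\ell$. Its sign is part of the colour and cannot change. Its absolute value therefore exceeds $2\ell$ either before or after this step, and at that time $d(o_1,o_3)>2\ell$.

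Finally, $d(o_1,o_3)$ increases by $\ell$ when $o_3$ moves, decreases by $\ell$ when $o_1$ moves, and is otherwise constant. These two moves alternate, so the maximum is attained immediately after $o_3$ moves. ∎

### Results

**Theorem 6.4.** *For the colouring $c$ of Definition 6.1, every element of $D(c)$ is an $N$-th power.*

*Proof.* Take $g\in D(c)\setminus\{1\}$ and keep the notation above. Let $w$ and $w'$ be the labels of $[o_1,o_3]$ just before and just after $o_3$ moves. Then $w$ is a prefix of $w'$, and $|w'|=|w|+\ell>2\ell$. Since $w'$ is read along the axis, it has period $\ell$. So $w$ is also a suffix of $w'$.

It follows that the borders of $w'$ of length at most $|w|$ are exactly the borders of $w$. The longer borders correspond to the periods $p$ of $w'$ with $0\leq p<\ell$, where $p=0$ corresponds to $w'$ itself.

The prefix of $w'$ of length $\ell$ is $h=o_1^{-1}go_1$. Write $h=h_0^m$, where $h_0$ is the primitive root of the word $h$. All multiples of $|h_0|$ less than $\ell$ are periods of $w'$. Conversely, suppose $0<p<\ell$ is a period. By Fact 2.6, so is $\gcd(p,\ell)$. Then $h$ is a power of its prefix of that length, so $|h_0|$ divides $p$.

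Thus $w'$ has exactly $m$ more borders than $w$. By Definition 6.1(3), $N$ divides $m$. Hence $g=o_1h_0^mo_1^{-1}$ is an $N$-th power. ∎

**Corollary 6.5.** *For every $k\geq6$ there is a finite colouring $c$ of $F^k$ such that $D(c)$ is not bisyndetic.*

*Proof.* Use Theorem 6.4 on the first six coordinates. A nontrivial $N$-th power of length at most $n$ has reduced form $th^Nt^{-1}$ with $|t|+|h|\leq n/2$. There are $O(n3^{n/2})$ such words. For any fixed finite $K$, the same bound holds for $|KD(c)K\cap B_n|$, whereas $|B_n|\geq3^n$. ∎

**Remark 6.6.** Powers cannot be avoided. By Gallai's theorem, for any finite colouring $c$ of $F^k$, every element of $F$ has a positive power in $D(c)$. ◊

Two questions remain.

**Question 6.7.** Is $D(c)$ bisyndetic for every group $G$ and every finite colouring $c$ of $G^4$, or of $G^5$?

**Question 6.8.** Are there an infinite group $G$ and a finite colouring $c$ of some $G^k$ with $D(c)=\{1\}$? Such a group must have bounded exponent, and Main Theorem A shows that $k\geq4$.

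## Bibliography

[Aus16] T. Austin, *Non-conventional ergodic averages for several commuting actions of an amenable group*, J. Anal. Math. 130 (2016), 243–274.

[BH92] V. Bergelson and N. Hindman, *Some topological semicommutative van der Waerden type theorems and their combinatorial consequences*, J. London Math. Soc. (2) 45 (1992), 385–403.

[BM07] V. Bergelson and R. McCutcheon, *Central sets and a non-commutative Roth theorem*, Amer. J. Math. 129 (2007), 1251–1275.

[BMZ97] V. Bergelson, R. McCutcheon and Q. Zhang, *A Roth theorem for amenable groups*, Amer. J. Math. 119 (1997), 1173–1211.

[Bla93] A. Blass, *Ultrafilters: where topological dynamics = algebra = combinatorics*, Topology Proc. 18 (1993), 33–56.

[BPT89] A. Błaszczyk, S. Plewik and S. Turek, *Topological multidimensional van der Waerden theorem*, Comment. Math. Univ. Carolin. 30 (1989), 783–787.

[FiW65] N. J. Fine and H. S. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. 16 (1965), 109–114.

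[FK89] H. Furstenberg and Y. Katznelson, *Idempotents in compact semigroups and Ramsey theory*, Israel J. Math. 68 (1989), 257–270.

[FW78] H. Furstenberg and B. Weiss, *Topological dynamics and combinatorial number theory*, J. Anal. Math. 34 (1978), 61–85.

[HS12] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., De Gruyter, 2012.

[JP22] A. Jamneshan and M. Pan, *Uniform syndeticity in multiple recurrence*, arXiv:2208.02833.

[Kat01] Y. Katznelson, *Chromatic numbers of Cayley graphs on $\mathbf Z$ and recurrence*, Combinatorica 21 (2001), 211–219.

[KPR18] K. Krupiński, A. Pillay and T. Rzepecki, *Topological dynamics and the complexity of strong types*, Israel J. Math. 228 (2018), 863–932.

[Rz18] T. Rzepecki, *Bounded Invariant Equivalence Relations*, doctoral thesis, Uniwersytet Wrocławski, 2018, arXiv:1810.05113.

[Ser80] J.-P. Serre, *Trees*, Springer, 1980.
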